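# A short proof of Tiozzo's entropy formula for veins of the Mandelbrot set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiozzo proved that, on the real axis and on the principal veins of the Mandelbrot set, the core entropy of $z^2+c$ divided by $\log 2$ equals the Hausdorff dimension of the set of parameter angles landing between $0$ and $c$. We give a short proof that treats all veins at once. It rests on one observation: a closed subset of a full shift that meets every periodic orbit has full dimension.

## 1. Introduction

Let $f_c(z)=z^2+c$, with filled Julia set $K_c$ and Julia set $J_c$, and let $\mathcal M$ be the Mandelbrot set. Write $\Theta_c(X)$ for the set of angles whose dynamic rays land on $X$, and $\Theta_M(X)$ for the set of angles whose parameter rays land on $X$. We write $h$ for topological entropy and $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$.

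**Theorem A** (Tiozzo [T1]).

1. *For every $c\in[-2,1/4]$,*
$$\frac{h(f_c|\mathbb R)}{\log 2}=\dim\Theta_c(J_c\cap\mathbb R)=\dim\Theta_M([c,1/4]).$$
2. *Let $c\in\partial\mathcal M$ lie on a principal vein $v_{p/q}$. Let $T_c$ be its Hubbard tree, and let $v$ be the part of the vein from $0$ to $c$. Then*
$$\frac{h(f_c|T_c)}{\log 2}=\dim\Theta_c(T_c)=\dim\Theta_M(v).$$

### Previous work

The first equality in each formula goes back to Thurston; see also [BS, J] and, in all degrees, [G]. The difficult part is the lower bound for $\dim\Theta_M$. Tiozzo's proof of it, the only complete one I know, has five stages:

- coding real angles by integer strings and proving a density theorem for "dominant" strings;
- using these strings to embed sets of dynamic angles in parameter space;
- handling renormalizable parameters through dimension formulas for tuning;
- developing kneading theory on trees to prove continuity of entropy;
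- transferring the real result to principal veins by combinatorial surgery.

Jung [J] extended the continuity to all veins and studied the dimension of biaccessible angles in pieces of $\mathcal M$. Global continuity of core entropy was proved in [T2, DS], and its sharp Hölder exponent was found in [K]. We use none of these results.

### What is new

We give a proof that needs none of the five stages. It yields a more general statement.

**Theorem B.** *Let $c\in\mathcal M$, with $K_c$ locally connected. Let $T\subset K_c$ be a finite tree with $0\in T$ and $f_c(T)\subset T$. Suppose that all but finitely many points of $T\cap J_c$ are landing points of at least two rays. Then, for every arc $v\subset\mathcal M$ from $0$ to $c$,*
$$\frac{h(f_c|T)}{\log 2}=\dim\Theta_c(T)=\dim\Theta_M(v).$$

For $c=0$ we take $v=\{0\}$. Section 5 checks that Theorem B contains Theorem A. It also proves the extension to arbitrary veins conjectured in [T1], for all topologically finite parameters. This is the class for which [T1] defines the entropy. Local connectivity of $\mathcal M$ is not assumed.

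The idea is as follows. By Douady and Hubbard, all but finitely many cycles in $T$ carry an angle whose parameter ray lands on $v$. The closure of this set of angles therefore meets every periodic orbit of a suitable horseshoe. A set of too small a dimension cannot do that.

## 2. Classical facts

Let $\mathbb T=\mathbb R/\mathbb Z$ and $D\theta=2\theta$, and write $f=f_c$. If $K_c$ is connected and locally connected, the landing map $\gamma:\mathbb T\to J_c$ is continuous and onto, and $\gamma\circ D=f\circ\gamma$. By Fatou's theorem, $f$ has only finitely many non-repelling periodic points.

The proof of Theorem B quotes three further results.

**(W) Wakes** (Douady–Hubbard [DH]; see [M, §1] and [S1, Theorem 2.1]). The nonzero $D$-periodic angles are partitioned into pairs $0<\theta_-<\theta_+<1$ of equal period. The two parameter rays of a pair land at a common point, its *root*, and different pairs have different roots. These rays cut off an open region $W$, the *wake*, with $0\notin\overline W$. The parameter rays in $W$ are those with angles in $(\theta_-,\theta_+)$. For $c\in\mathcal M$:

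- **(W1)** If $c\in W$, the dynamic rays of angles $\theta_\pm$ land together and separate the critical point $0$ from the critical value $c$.
- **(W2)** If at least two rays land at a repelling periodic point of $f_c$, then there is a wake containing $c$ whose dynamic rays $\theta_\pm$ land on the cycle of that point.

**(Y) Yoccoz's theorem** ([H] and [S2, Theorem 5.4], expressed in angles by Douady's tuning formula [Dou]). The *impression* of a parameter angle $\theta$ is the set of limits in $\partial\mathcal M$ of points on parameter rays whose angles tend to $\theta$. It is a single point unless $\theta$ is infinitely renormalizable. In that case there are arbitrarily large $p$ for which a binary expansion of $\theta$ is a concatenation of copies of two words of length $p$.

The concatenations of two words of length $p$ form a set of dimension at most $1/p$. Hence the exceptional angles in (Y) form a set of dimension zero.

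For the third result, let $g$ be a continuous self-map of a compact metric space, and let $X$ be a compact subset. A set is *$(n,\varepsilon)$-separated* if any two of its points are more than $\varepsilon$ apart under one of $g^0,\dots,g^{n-1}$. Let $s_n(X,\varepsilon)$ be the largest size of such a subset of $X$, and put
$$h(g,X)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\tfrac1n\log s_n(X,\varepsilon).$$

**(B) Bowen's inequality** [B, Theorem 17]. If $\pi$ is a continuous surjection of compact metric spaces and $\pi\circ g=g'\circ\pi$, with $g,g'$ continuous, then
$$h(g)\le h(g')+\sup_y h(g,\pi^{-1}(y)).$$

We shall also use the following observation twice. Suppose that $X$ is an arc in a tree of total length $1$, and that $g^0,\dots,g^{n-1}$ are injective on $X$. Alternatively, suppose that $X\subset\mathbb T$, and that these maps are injective and preserve cyclic order on $X$. In either case,
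$$s_n(X,\varepsilon)\le 1+n/\varepsilon. \tag{1}$$
Indeed, each pair of neighbours in a separated subset is more than $\varepsilon$ apart at one of the $n$ times. At any one time, at most $1/\varepsilon$ such pairs can be that far apart.

## 3. Three elementary lemmas

### Sets that meet every periodic orbit

The first lemma is the key. It is a variant of Dolgopyat's theorem on orbits avoiding a set of small dimension [Dol], which Campos and Gelfert [CG] combined with horseshoes for a different purpose. The proof is a counting argument of Golod–Shafarevich type; compare Miller's criterion for nonempty subshifts [Mi].

**Lemma 1.** *Let $m\ge2$ and $\lambda>1$. Give $\Sigma=\{1,\dots,m\}^{\mathbb N}$ the metric $\lambda^{-n}$, where $n$ is the length of the longest common prefix. If a closed set $Q\subset\Sigma$ meets every periodic orbit of the shift, then*
$$\dim Q\ge\frac{\log m}{\log\lambda}.$$

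*Proof.* Otherwise, choose $s>\dim Q$ with $\rho:=\lambda^s<m$. The set $Q$ is compact and has zero $s$-dimensional measure. So it is covered by the cylinders of a finite set $F$ of nonempty words with
$$\sum_{w\in F}\rho^{1-|w|}\le m-\rho .$$

Call a word *good* if it has no subword in $F$. Let $a_n$ be the number of good words of length $n$, so that $a_0=1$. We show by induction that $a_{n+1}\ge\rho a_n$.

Appending a letter to a good word gives either a good word or a word $uw$ with $u$ good and $w\in F$. Using the induction hypothesis, we obtain
$$a_{n+1}\ \ge\ ma_n-\sum_{w\in F,\ |w|\le n+1}a_{n+1-|w|}\ \ge\ \Big(m-\sum_{w\in F}\rho^{1-|w|}\Big)a_n\ \ge\ \rho a_n .$$

Thus there are arbitrarily long good words. Let $L$ bound the lengths of the words in $F$. In a long good word, some block of length $L$ starts at two positions $i<j$. Repeat the letters in positions $i,\dots,j-1$ periodically. Every block of length $L$ in the resulting sequence occurs in the good word. Its orbit therefore misses all the covering cylinders, and hence misses $Q$. This is a contradiction. ∎

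### Horseshoes

The second lemma is a form of the classical horseshoe theorem of Misiurewicz–Szlenk and Llibre–Misiurewicz [MS, LM]. For completeness we include a proof, adapted from the classical one.

**Lemma 2.** *Let $f$ and $T$ be as in Theorem B, let $V\subset T$ be finite, and let $0<\eta<h(f|T)$. There are integers $k\ge1$ and $m\ge e^{k\eta}$, an open arc $A\subset T\setminus V$, and disjoint closed arcs $I_1,\dots,I_m\subset A$, each mapped homeomorphically onto $\overline A$ by $f^k$.*

*Proof.* Choose $\eta'$ with $\eta<\eta'<h(f|T)$, and then $N$ with $t:=e^{-N\eta'}<1/2$. Put $g=f^N|T$.

Remove from $T$ the set $V$, the endpoints, the branch points and the critical points of $f^N$. Call the $r$ remaining open arcs *letters*. On each letter $g$ is locally injective. Since $T$ is a tree, $g$ is injective on the closure of each letter.

A *word* is a sequence of letters $w=A_0\dots A_n$ for which
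$$[w]:=\bigcap_{i=0}^n g^{-i}(A_i)\neq\emptyset.$$
In this proof, $|w|=n$ counts its steps. By induction, $[w]$ is an open arc, $g^{n+1}$ is injective on its closure, and
$$g^{n+1}[wB]=g(g^n[w])\cap B \tag{2}$$
for every letter $B$.

The closures of the arcs $[w]$ with $|w|=n$ cover $T$. By (1), their number has upper exponential growth rate at least $h(g)=Nh(f|T)$. Hence
$$\sum_w t^{|w|}=\infty. \tag{3}$$

Call $w$ *full* if $g^n[w]=A_n$. A *loop at $A$* is a full word that begins and ends with $A$. A *link* is a word in which no prefix is full, except for the first letter and possibly the whole word. One-letter words are both loops and links. Formula (2) has two consequences.

- If $w$ is full and ends in $A$, then $wu$ is a word, or a full word, exactly when $Au$ is.
- At most two one-letter extensions of a word are not full, because an arc can partially cover at most two letters.

By the second, there are at most $r^22^n$ links with $n$ steps. Since $t<1/2$, the sum of $t^{|w|}$ over all links is finite.

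Now decompose an arbitrary word, with consecutive pieces sharing a letter. Cut off its longest prefix that is a loop. Then cut off the link leading to the next full prefix, or to the end of the word if there is none. Repeat from there. By maximality, no letter is the base of two of these loops, so there are at most $r$ rounds. Padding with one-letter words gives
$$\sum_w t^{|w|}\le\Big(\sum_{\text{loops}}t^{|w|}\Big)^r\Big(\sum_{\text{links}}t^{|w|}\Big)^r .$$

By (3), the sum over loops diverges. Thus, for some letter $A$ and infinitely many $n$, there are at least $t^{-n}/n^2$ loops at $A$ with $n$ steps. Their arcs $[w]$ are disjoint, and $g^n$ maps each homeomorphically onto $A$.

Discard the two outermost arcs and every second one of the rest. The remaining arcs have disjoint closures contained in $A$. For large $n$ there are more than $e^{Nn\eta}$ of them. Take $k=Nn$. ∎

### Angles that no wake separates

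Call a set $E\subset(0,1)$ of non-periodic angles *unseparated* if each wake interval $(\theta_-,\theta_+)$ contains either all of $E$ or none of it.

The last lemma will dispose of rays such as those landing on the boundary of a hyperbolic component. Its proof starts from the familiar fact that unseparated angles have the same kneading sequence.

**Lemma 3.** *Every unseparated set has dimension zero.*

*Proof.* Let $E$ be unseparated. By the pairing in (W), an even number of the angles $j/(2^n-1)$ lie between any two points of $E$. So the parity $\nu_n\in\{0,1\}$ of $\lfloor(2^n-1)\theta\rfloor$ is constant on $E$. Equivalently,
$$D^{n-1}\theta\in\frac{\theta+\nu_n}{2}+\Big(0,\frac12\Big)\pmod 1\qquad(\theta\in E,\ n\ge1). \tag{4}$$

Fix $N\ge2$. Every non-periodic angle lies in an interval $U=(a,b)\subset(0,1)$ with rational endpoints such that $D^jU\cap U=\emptyset$ for $0<j<N$. It suffices to show, for each such $U$ and each $\varepsilon>0$, that
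$$E'=E\cap[a+\varepsilon,b-\varepsilon]$$
has dimension at most $1/N$. Define subsets of $\mathbb T$ by
$$L_j=\Big(\frac{a+\nu_j}2,\frac{b+\nu_j+1}2\Big),\qquad Y_n=\{x: D^{j-1}x\in L_j\text{ for }1\le j\le n\}.$$
By (4), $Y_n$ contains the $\varepsilon2^{-n}$-neighbourhood of $E'$.

A point has two $D$-preimages in $L_j$ only if it belongs to $U$, and successive visits of an orbit to $U$ are at least $N$ steps apart. So each point has at most $2^{\lceil n/N\rceil}$ preimages in $Y_n$ under $D^n$. The Lebesgue measure of $Y_n$ is therefore at most $2^{\lceil n/N\rceil-n}$.

It follows that $O(2^{n/N})$ intervals of length $2^{-n}$ cover $E'$. Hence $\dim E'\le 1/N$. ∎

## 4. Proof of Theorem B

Put $h=h(f|T)$ and $H=\Theta_c(T)=\gamma^{-1}(T)$. The set $H$ is compact, and $D(H)\subset H$. Define
$$C=\overline{\{\theta_\pm(W): W\text{ is a wake containing }c\}}\subset\mathbb T .$$
Steps 1–3 prove that
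$$\frac h{\log2}\le\dim C\le\dim H\le\frac h{\log 2},$$
and Step 4 proves that $\dim C=\dim\Theta_M(v)$.

### Step 1: $h/\log 2\le\dim C$

We may assume that $h>0$. Let $V$ consist of the non-repelling periodic points in $T$ and the points of $T\cap J_c$ at which only one ray lands. This set is finite. Given $0<\eta<h$, take $k$, $A$ and $I_1,\dots,I_m$ from Lemma 2.

The compact sets $X_i=\gamma^{-1}(I_i)$ are disjoint, so their mutual distances are at least some $\delta>0$. Let $X$ be the compact set of angles whose $D^k$-orbits stay in $\bigcup_i X_i$. Let $\iota:X\to\Sigma$ be the itinerary map, and give $\Sigma$ the metric of Lemma 1 with $\lambda=2^k$.

If $\iota(\theta)$ and $\iota(\theta')$ have a longest common prefix of length $n$, then
$$\delta\le \operatorname{dist}(D^{kn}\theta,D^{kn}\theta')\le2^{kn}\operatorname{dist}(\theta,\theta').$$
So $\iota$ is Lipschitz. Consequently
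$$Q=\iota\Big(X\cap\bigcup_{j=0}^{k-1}D^jC\Big)$$
is compact, and $\dim Q\le\dim C$.

We claim that $Q$ meets every periodic orbit of the shift. Let $\omega\in\Sigma$ be periodic. Compose the inverse branches $\overline A\to I_i$ of $f^k$ along one period of $\omega$. The composition has a fixed point $z\in A$, which is a periodic point of $f^k$ with itinerary $\omega$.

Since $z\notin V$, it is repelling and at least two rays land there. By (W2), there are $\theta\in C$ and $i\ge0$ with $\gamma(\theta)=f^i(z)$. Choose $0\le j<k$ so that $k$ divides $i+j$. Then $\gamma(D^j\theta)=f^{i+j}(z)$ lies on the $f^k$-orbit of $z$. Thus $D^j\theta\in X$, and its itinerary is a shift of $\omega$. This proves the claim.

Lemma 1 now gives
$$\dim C\ge\dim Q\ge\frac{\log m}{k\log2}\ge\frac\eta{\log2}.$$
Let $\eta\to h$.

### Step 2: $C\subset H$

Let $W$ be a wake containing $c$. By (W1), the dynamic rays $\theta_\pm(W)$ and their common landing point separate $0$ from $c$. The connected set $T\subset K_c$ contains both $0$ and $c$, so it contains that landing point. Hence $\theta_\pm(W)\in H$. Since $H$ is closed, $C\subset H$.

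### Step 3: $\dim H\le h/\log2$

As in [T1], we use Bowen's inequality. Two angles that stay within $1/4$ of each other under $D^0,\dots,D^{n-1}$ are within $2^{-n-1}$ of each other. So any nonempty compact set $Z\subset\mathbb T$ is covered by $s_n(Z,1/4)$ arcs of length $2^{-n}$, and
$$\dim Z\le h(D,Z)/\log 2. \tag{5}$$

We may assume that $H\neq\emptyset$. Apply (B) to $\gamma:H\to T\cap J_c$. Since $h(f|T\cap J_c)\le h$, it remains to show that
$$h(D,\gamma^{-1}(z))=0\qquad(z\in J_c). \tag{6}$$

If the orbit of $z$ avoids $0$, each $f^j$ is conformal near $z$. Then each $D^j$ is injective and preserves cyclic order on $\gamma^{-1}(z)$, and (6) follows from (1).

In general, an orbit in $J_c$ passes through $0$ at most once, since a periodic critical point lies in the Fatou set. Omitting finitely many initial iterates does not change the entropy, so (6) holds in all cases.

### Step 4: $\dim C=\dim\Theta_M(v)$

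We show that the two sets differ by a set of dimension zero.

The arc $v$ starts outside the closure of every wake $W$. It can meet $\partial W$ only at the root, and it passes through that point at most once. Therefore:

$$\text{if }v\text{ meets }W,\text{ then }v\text{ contains the root of }W\text{ and }c\in W. \tag{7}$$

**The set $C\setminus\Theta_M(v)$.** By (7), the parameter rays bounding a wake that contains $c$ land on $v$. Since $v$ is compact, the impression of every $\theta\in C$ meets $v$. If that impression is a single point, then the ray lands on $v$. By (Y), the remaining angles form a set of dimension zero.

**The set $\Theta_M(v)\setminus C$.** We may ignore the countably many periodic angles. By Lemma 3, it suffices to cover the others by countably many unseparated sets.

First consider the non-periodic angles whose rays land at the root of a given wake $W_0$. This point is not on the boundary of any other wake, so every other wake contains all of these rays or none of them. The angles thus form at most two unseparated sets, one inside $W_0$ and one outside. There are only countably many roots.

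Next fix one of the countably many components $G$ of $\mathbb T\setminus C$. Let $E$ be the set of non-periodic angles in $G$ whose rays land on $v$ at a point that is not a root. Suppose that the ray of some $\theta\in E$ lies in a wake $W$. Its landing point then lies in $W$, so $c\in W$ by (7). Hence $\theta_\pm(W)\in C$, which forces
$$E\subset G\subset(\theta_-(W),\theta_+(W)).$$
So $E$ is unseparated. This completes the proof of Theorem B. ∎

## 5. Deduction of Theorem A

It remains to check the hypotheses of Theorem B.

**Real parameters.** Let $c\in[-2,1/4]$. The set $K_c$ is locally connected by the theorem of Levin and van Strien [LS]. Take $T=K_c\cap\mathbb R=[-\beta,\beta]$, where $\beta$ is the larger fixed point. This interval is invariant. All other real orbits escape to infinity, so $h(f_c|\mathbb R)=h(f_c|T)$.

If the dynamic ray of angle $\theta$ lands at a real point, then by symmetry the ray of angle $-\theta$ lands there too. These rays are distinct unless $\theta\in\{0,1/2\}$. So Theorem B applies, with $v$ the real segment from $0$ to $c$.

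The only parameter ray landing on $[0,1/4]$ has angle $0$. Hence $\Theta_M(v)$ and $\Theta_M([c,1/4])$ differ by at most one angle. This proves part 1.

**Topologically finite parameters.** A *regulated arc* in $K_c$ is one that meets the closure of each bounded Fatou component within at most two internal rays. The Hubbard tree $T_c$ is the forward invariant set obtained by joining the points of the critical orbit by regulated arcs. The parameter is *topologically finite* if $K_c$ is locally connected and $T_c$ is a finite tree. We take $T_c$ closed. This adds at most finitely many points, whose angles have dimension zero by (5) and (6).

At least two rays land at every interior point $z\in J_c$ of a regulated arc. To see this, suppose that only one does. Then $J_c\setminus\{z\}$ is the image under $\gamma$ of a punctured circle, so it is path connected, and so is $K_c\setminus\{z\}$. A path in this set joining the two sides of $z$ produces a Jordan curve in $K_c$ that contains a subarc around $z$. That subarc lies in the closure of a single bounded Fatou component, with $z$ on its boundary. This is impossible for a regulated arc.

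Thus Theorem B applies with $T=T_c$ to every topologically finite parameter, along any vein.

**Principal veins.** The statement of part 2 presupposes that $c$ is topologically finite. We recall why this holds, starting from the same description of the veins as [T1]. By their construction [BD, R], $K_c$ is locally connected [R, Corollary 6.5], and one of two cases occurs for $c\in v_{p/q}\cap\partial\mathcal M$.

- The map $f_c$ is parabolic. The critical orbit then lies on finitely many internal rays, so $T_c$ is finite.
- The set $K_c$ has no interior, and the critical value lies on the arc $[0,\gamma(\tau)]\subset K_c$, where $\tau$ is the dyadic angle of the tip of the vein. Then $T'=\bigcup_{j\ge0}[0,\gamma(D^j\tau)]$ is a finite tree containing $c$. Since $f([0,x])=[c,f(x)]$, this tree is invariant. It therefore contains $T_c$.

Theorem B now gives part 2. ∎

## References

[B] R. Bowen, *Entropy for group endomorphisms and homogeneous spaces*, Trans. Amer. Math. Soc. 153 (1971), 401–414.

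[BD] B. Branner and A. Douady, *Surgery on complex polynomials*, in Holomorphic Dynamics, Lecture Notes in Math. 1345, Springer, 1988.

[BS] H. Bruin and D. Schleicher, *Hausdorff dimension of biaccessible angles for quadratic polynomials*, Fund. Math. 238 (2017); arXiv:1205.2544.

[CG] S. Campos and K. Gelfert, *Exceptional sets for nonuniformly expanding maps*, arXiv:1506.00676.

[Dol] D. Dolgopyat, *Bounded orbits of Anosov flows*, Duke Math. J. 87 (1997), 87–114.

[Dou] A. Douady, *Algorithms for computing angles in the Mandelbrot set*, in Chaotic Dynamics and Fractals, Academic Press, 1986.

[DH] A. Douady and J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. Orsay, 1984–85.

[DS] D. Dudko and D. Schleicher, *Core entropy of quadratic polynomials*, with an appendix by W. Jung, arXiv:1412.8760.

[G] Y. Gao, *Continuity of biaccessibility dimension for polynomials*, arXiv:2610.22870.

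[H] J. H. Hubbard, *Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz*, in Topological Methods in Modern Mathematics, Publish or Perish, 1993.

[J] W. Jung, *Core entropy and biaccessibility of quadratic polynomials*, arXiv:1401.4792.

[K] J. Kewarth, *The local Hölder exponent of core entropy*, arXiv:2611.36712.

[LM] J. Llibre and M. Misiurewicz, *Horseshoes, entropy and periods for graph maps*, Topology 32 (1993), 649–664.

[LS] G. Levin and S. van Strien, *Local connectivity of the Julia set of real polynomials*, Ann. of Math. 147 (1998), 471–541.

[Mi] J. S. Miller, *Two notes on subshifts*, Proc. Amer. Math. Soc. 140 (2012), 1617–1622.

[M] J. Milnor, *Periodic orbits, external rays and the Mandelbrot set: an expository account*, Astérisque 261 (2000); arXiv:math/9905169.

[MS] M. Misiurewicz and W. Szlenk, *Entropy of piecewise monotone mappings*, Studia Math. 67 (1980), 45–63.

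[R] J. Riedl, *Arcs in Multibrot sets, locally connected Julia sets and their construction by quasiconformal surgery*, thesis, TU München, 2001.

[S1] D. Schleicher, *On fibers and local connectivity of Mandelbrot and Multibrot sets*, arXiv:math/9902155.

[S2] D. Schleicher, *On fibers and renormalization of Julia sets and Multibrot sets*, arXiv:math/9902156.

[T1] G. Tiozzo, *Topological entropy of quadratic polynomials and dimension of sections of the Mandelbrot set*, arXiv:1305.3542; Adv. Math. 273 (2015), 651–715.

[T2] G. Tiozzo, *Continuity of core entropy of quadratic polynomials*, Invent. Math. 203 (2016); arXiv:1409.3511.
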